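# The number of Waring decompositions of a general form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galuppi and Mella determined when a general form of degree $d$ in $n+1$ variables has a unique minimal decomposition into powers of linear forms. We determine the order of growth of the number of decompositions, uniformly in $n$ and $d$. It is always exponential in the number of coefficients of the form, with a base comparable to $\min(n,d)$.

## Introduction

Let $F\in\mathbb C[x_0,\dots,x_n]_d$ be general, and put $m=n+1$ and $N=\binom{n+d}{n}$. The pair $(n,d)$ is *perfect* if $s=N/m$ is an integer. In that case, outside a short list of defective pairs, there is a finite positive number $\nu(n,d)$ of decompositions
$$F=L_1^d+\dots+L_s^d,$$
counted as sets $\{L_i^d\}$. Ranestad and Schreyer [RS, 0.5] asked for its value. For $n\ge2$ and $d\ge3$ the following is known.

- $\nu(3,3)=1$ by Sylvester, and $\nu(2,5)=1$ by Hilbert, Richmond and Palatini.
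- $\nu(2,7)=5$ and $\nu(2,8)=16$, see [RS]. A few more values were computed numerically in [HOOS].
- $\nu(n,d)\ge2$ for every nondefective perfect pair other than $(3,3)$ and $(2,5)$. Mella [Me] proved this for $d>n$, and Galuppi and Mella [GM, Theorem 1] proved it in general.

The last result rests on comparing $\nu$ with the degree of a tangential projection, which is at most $d^n$. We show that $\nu$ is far larger.

We do not assume perfection. In general put $s=\lfloor N/m\rfloor$, fix $N-sm$ general linear forms $M_j$, and let $\nu(n,d)$ count the expressions $F=\sum_{i=1}^sL_i^d+\sum_jc_jM_j^d$.

**Theorem 1.** *There is an absolute constant $c>0$ such that, for all but finitely many pairs with $n\ge2$ and $d\ge3$,*
$$\max\{1+c,\ c\min(n,d)\}\ \le\ \nu(n,d)^{1/N}\ \le\ 3\min(n,d).$$
*The only perfect exceptions are the identifiable pairs $(2,5),(3,3)$ and the defective pairs $(2,4),(4,3),(4,4)$.*

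In two ranges we can compare $\nu$ more closely with the Bézout number $B=d^{ns}/s!$.

**Theorem 2.** *One always has $\nu(n,d)\le B$. Moreover:*

i) *as $\min(n,d)\to\infty$, with no relation assumed between $n$ and $d$,*
$$\nu(n,d)\ge B\,e^{-(1+o(1))N};$$

ii) *for fixed $n\ge2$,*
$$\max\{2^{1/30},(n-2)!\}\le\liminf_{d\to\infty}\nu(n,d)^{1/s}\le\limsup_{d\to\infty}\nu(n,d)^{1/s}\le e\,(n+1)!.$$

We expect that $\nu=Be^{-o(N)}$ uniformly as $n\to\infty$, but we do not prove it. Part i) misses this by a factor $e^{N}$, and part ii) gives it when $d$ tends to infinity first. We do not compute $c$. The theorem of Galuppi and Mella is used only for the finitely many perfect pairs not reached by our estimates.

The difficulty is that the system has no room to spare: the tangent spaces at the summands must fill the whole space of forms. We create room by splitting the system into layers, in which the summands from one layer become fixed points of the next. This is a nonlinear version of the differential Horace method of Alexander and Hirschowitz [AH], with weights as in the tropical methods of [Dr] and [SS]. We also use the degeneration behind [Me, Theorem 2.1].

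When $n$ and $d$ are both large, we count the solutions in a layer by a volume integral, in the manner of Shub and Smale [ShS], and estimate it by the resolvent method of Marchenko and Pastur [MP]. When $n$ or $d$ is bounded we construct the solutions combinatorially.

Section 1 fixes notation and proves the upper bounds. Section 2 constructs the layers. Sections 3 and 4 prove the two parts of Theorem 2. Section 5 treats cubics, deduces the case of bounded degree, and proves Theorem 1.

## 1. Notations and preliminaries

We work over $\mathbb C$, and write $N_{n,d}=\binom{n+d}n$ and $\kappa=\min(n,d)$. Let $V=S^d\mathbb C^m$, dual to the space of forms of degree $d$ on $\mathbb P^n$. Let $\hat X\subset V$ be the cone of $d$-th powers, and $T_p$ its tangent space over $p\in\mathbb P^n$.

**Definition 3.** Let $g=N-(t+f)m\ge0$. Fix general points $p_1,\dots,p_f,q_1,\dots,q_g$, and let $W=\sum T_{p_j}+\langle q_1^d,\dots,q_g^d\rangle$. For general $F$, let $\mu_{n,d}(t,f)$ be the number of unordered $t$-tuples $x_i\in\hat X$ with
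$$F-\sum x_i\in W.$$
We call the $x_i$ *free points*, the $p_j$ *fixed double points*, and the $q_j$ *fixed simple points*.

Thus $\nu(n,d)=\mu_{n,d}(s,0)$. With the component in $W$ regarded as unknown, this is a square system. A solution is *nondegenerate* if its Jacobian is invertible. This means that no nonzero form is singular at the free and fixed double points and vanishes at the simple points.

**Theorem 4** ([AH], see also [BO]). *For $d\ge3$, $k$ general double points impose $\min(km,N)$ conditions on forms of degree $d$, unless $(n,d,k)$ is $(2,4,5)$, $(3,4,9)$, $(4,3,7)$ or $(4,4,14)$.*

Outside these cases, therefore, $\mu_{n,d}(t,f)\ge1$. The exceptions play no role when $n+d$ is large.

**Remark 5.** Nondegenerate solutions survive small perturbations of a system. We may therefore specialize $F$ and the fixed points, rescale unknowns and equations, and pass to a limit. The number of nondegenerate solutions of the limit, up to permutations of the points, is a lower bound for $\mu$.

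One such limit is *freezing*. Suppose a point enters the system through $\lambda\varphi(y)+\psi(y,\lambda')$. Substitute $\lambda=\Lambda+\lambda_1$ and $y=y_0+v/\Lambda$, absorb $\Lambda\varphi(y_0)$ in $F$, and let $\Lambda\to\infty$. The limit is
$$\lambda_1\varphi(y_0)+d\varphi_{y_0}(v)+\psi(y_0,\lambda').$$
The point has become a fixed double point for $\varphi$, and its position in $\psi$ is now fixed.

**Lemma 6.** *Let $n\ge2$, $d\ge3$ and $h=nd/(n+d)$, so that $\kappa/2\le h\le\kappa$. Then $\nu\le B$ and $(h/e)^{ns}\le B\le(3h)^N$.*

*Proof.* Modulo $W$ we have $sm$ equations of degree $d$ in the $sm$ coefficients of the $L_i$. Each decomposition accounts for $d^ss!$ solutions, so $\nu\le B$ by Bézout's theorem.

The inequalities $(1+d/n)^n\le N\le e^n(1+d/n)^n$ give $(h/e)^n\le d^n/N\le h^n$. Now use $(s/e)^s\le s!\le N^s$, $s\ge N/2m$ and $(2em)^{1/m}\le3$. ∎

For fixed $n$ we have $d^n/s\to(n+1)!$, so $B^{1/s}\to e(n+1)!$. This proves all the upper bounds in Theorems 1 and 2.

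## 2. Limits of decompositions

**Construction 7** (Layers). Write points of $\mathbb P^n$ as $(y,z)$ and let $\Pi=\{z=0\}$. Fix $J$, and expand forms as
$$H=\sum_{j=0}^Jz^jH_j(y)+z^{J+1}H_*(y,z).$$
Dually $V=V_0\oplus\dots\oplus V_J\oplus V_*$. The *layer* $V_j$ has degree $d-j$ on $\Pi$ and dimension $D_j=N_{n-1,d-j}$. The *last block* $V_*=V_{J+1}$ has degree $d_*=d-J-1$ on $\mathbb P^n$. Denote evaluation at a point by brackets. A summand with coefficient $\lambda$ at $(y,z)$ has components $\lambda z^j[y]$ and $\lambda z^{J+1}[y,z]$.

Choose integers $\gamma_0<\dots<\gamma_{J+1}$ whose consecutive differences are even and strictly decreasing. Divide the equations in $V_j$ by $\tau^{\gamma_j}$, rescale the points as follows, and let $\tau\to0$.

- For a point *of class $j\le J$*, multiply $z$ by $\tau^{\gamma_{j+1}-\gamma_j}$ and rescale $\lambda$ so that the component in $V_j$ stays finite and nonzero. By concavity of $\gamma$, the limit is $\lambda'[y]\in V_j$ plus $\lambda''[y]\in V_{j+1}$, with independent nonzero coefficients.
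- For a point *of class $*$*, multiply $\lambda$ by $\tau^{\gamma_{J+1}}$. It contributes only to $V_*$.
- A fixed simple point may be sent to $V_*$ in the same way. It may also be sent to any single layer, by giving $z$ an order different from all the $\gamma_{j+1}-\gamma_j$.

We declare each point of class $j$ either to *ascend* from $V_j$ or to *descend* from $V_{j+1}$. Let $a_j$ points ascend and $b_j$ descend from $V_j$, and let $t_*$ points have class $*$. Send $g_j$ fixed simple points to $V_j$ and $g_*$ to $V_*$. With $a_{-1}=b_0=0$, we require
$$n(a_j+b_j)+a_{j-1}+b_{j+1}+g_j=D_j\qquad(0\le j\le J),\tag{1}$$
$$mt_*+nb_{J+1}+a_J+g_*=N_{n,d_*}.\tag{2}$$
Given the total numbers of free and simple points, (1) determines $t_*$ and implies (2).

Fix the $g_j$ and a value $b_1\equiv D_0-g_0\pmod n$. The *standard solution* of (1) is obtained recursively by taking $0\le b_{j+1}<n$ for $j\ge1$.

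**Proposition 8.** *Let $n\ge2$ and $d-J\ge4$, with $n+d-J$ sufficiently large. Assume that $a_0\ge n$, and that $g_*$ and the $g_j$ with $j\ge1$ are at most $n$. Assume either that $b_1<n$, or that $n$ is large, $J\ge1$ and $b_1=O(D_0/n^3)$. Then the standard solution satisfies $a_j\ge D_j/5n$ for $j\ge1$, and*
$$\mu_{n,d}(t,0)\ \ge\ \mu_*\prod_{j=0}^J\mu_{n-1,d-j}(a_j,b_j).$$
*Here $\mu_*\ge1$ counts the solutions in $V_*$ with $t_*$ free points, $b_{J+1}$ fixed double points of $\Pi$, $a_J$ simple points on $\Pi$, and $g_*$ further simple points.*

*Proof.* Put $D_{J+1}=N_{n-1,d_*}$. For $j\le J$ we have
$$a_j\le \frac{D_j}n\le\Big(\frac1n+\frac1{d-j}\Big)D_{j+1}\le\frac34D_{j+1}.\tag{3}$$
Since $D_{J+1}/n^2\to\infty$, equation (1) gives $a_j\ge D_j/5n$ for $j\ge1$.

Freeze each descending point in the block from which it descends. It becomes a fixed double point of $\Pi$ there, and a fixed simple point in the preceding layer. The system is now triangular. We solve $V_0,V_1,\dots$ in order, and the points found in one layer are simple points for the next. They are in general position because $F$ is general. This gives the inequality.

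It remains to see that $\mu_*\ge1$. Put $b=b_{J+1}<n$. As Chandler observed [Ch], so few points of $\Pi$ may be regarded as general points of $\mathbb P^n$. By (2), and since $a_J>b$, we have $(t_*+b)m<N_{n,d_*}$. Theorem 4 shows that the double points impose independent conditions. They leave a space of forms of dimension $a_J+g_*$.

This space injects into the forms on $\Pi$. Indeed (2) and (3) give
$$mt_*\ge N_{n,d_*-1}+D_{J+1}/4-O(n^2),$$
so no form of degree $d_*-1$ is singular at $t_*$ general points. For $d_*\ge4$ this follows from Theorem 4, and for $d_*=3$ from $t_*>n$. Hence $a_J+g_*$ general points of $\Pi$ kill the space. ∎

## 3. The volume bound

Give $V$ the unitarily invariant norm with $|x^d|=|x|^d$. Take independent, uniformly distributed points $p_1,p_2,\dots\in\mathbb P^n$, and isometries $T_i:\mathbb C^m\to T_{p_i}$. Let $\Gamma_k=(T_i^*T_j)_{i,j\le k}$ be the Gram matrix of the first $k$ tangent spaces.

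**Proposition 9.** *In the notation of Definition 3,*
$$\mu_{n,d}(t,f)\ge\frac{d^{nt}}{t!}\binom Ng^{-1}\mathbb E\det\Gamma_{t+f}.$$

*Proof.* Let $\varphi:\hat X^t\to W^\perp$ be the orthogonal projection of $\sum x_i$. Pulling back the standard Gaussian measure gives
$$t!\,\mu=\pi^{-tm}\int|\operatorname{Jac}\varphi|^2e^{-|\varphi|^2}\ \ge\ \pi^{-tm}\int|\operatorname{Jac}\varphi|^2e^{-|\sum x_i|^2}.$$
The modulus of the Jacobian depends only on the points of $\mathbb P^n$ underlying the $x_i$. Average over their phases. By Jensen's inequality we may replace the last exponential by $e^{-\sum|x_i|^2}$. Since $\int_{\hat X}e^{-|x|^2}=\pi^md^n$, we obtain
$$t!\,\mu\ge d^{nt}\,\mathbb E|\operatorname{Jac}\varphi|^2.$$

Let $T$ be the exterior product of orthonormal bases of the tangent spaces at the free and fixed double points. Let $Q=q_1^d\wedge\dots\wedge q_g^d$, with $|q_j|=1$. Then $|\operatorname{Jac}\varphi|\ge|T\wedge Q|/|Q|$.

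Average over the fixed double points uniformly, and over the $q_j$ with density proportional to $|Q|^2$. By Schur's lemma, the mean of the orthogonal projector onto $\mathbb Cq^d$ for uniform $q$ is $I/N$. Integrating one $q_j$ at a time, the uniform means of $|T\wedge Q|^2$ and $|Q|^2$ are
$$|T|^2\,\frac{g!}{N^g}\qquad\text{and}\qquad\frac{N!}{(N-g)!\,N^g}.$$
Their ratio is $|T|^2/\binom Ng$, and $|T|^2=\det\Gamma_{t+f}$. ∎

**Lemma 10.** *As $\kappa\to\infty$, uniformly for $km\le(1-m^{-4})N$,*
$$\mathbb E\det\Gamma_k\ge e^{-(1+o(1))N}.$$

*Proof.* Put $N'=N_{n,2d}$. Then $N'/N\ge(1+n/2d)^d\ge m^{51}$ for large $\kappa$.

*Step 1: a fourth moment.* Let $P$ be the orthogonal projector onto a random tangent space, and $\Theta=\mathbb E(P\otimes P)$. This operator has trace $m^2$ and is scalar on each irreducible summand $S_{(2d-i,i)}$ of $V\otimes V$.

For $p=e_1$, the space $T_p\otimes T_p$ is spanned by weight vectors with first weight at least $2d-2$. So $\Theta$ vanishes on the summands with $i\ge3$. The other three have dimensions
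$$N',\qquad mN_{n,2d-1}-N',\qquad\tbinom{m+1}2N_{n,2d-2}-mN_{n,2d-1}.$$
All are at least $N'$, because $N_{n,j+1}/N_{n,j}\le m/4$ for $j\ge2d-2$ when $\kappa$ is large. Thus $\|\Theta\|\le m^2/N'$. For a fixed Hermitian operator $R$ it follows that
$$\mathbb E\|T_1^*RT_2\|_{HS}^4=\operatorname{tr}\big(\Theta(R\otimes R)\Theta(R\otimes R)\big)\le m^4\|R\|^4/N'.\tag{4}$$

*Step 2: concentration.* We use $q$ spare points. Put
$$x=m^{-10},\qquad q=\lfloor N/2m^5\rfloor,\qquad k'=k+q,\qquad R_j=\Big(x+\sum_{i\le j}T_iT_i^*\Big)^{-1}.$$
By invariance $\mathbb ER_j=r_jI$. Since $R_j$ has the eigenvalue $1/x$ with multiplicity at least $N-jm$, for $j\le k'$ we have
$$r_j\ge(1-jm/N)/x\ge m^6/2.$$

The resolvent identity reads
$$R_{j-1}-R_j=R_{j-1}T_j(I+T_j^*R_{j-1}T_j)^{-1}T_j^*R_{j-1}.$$
So, for $T=T_{j+1}$,
$$\|T^*(R_{j-1}-R_j)T\|_{HS}\le\|T^*R_{j-1}T_j\|_{HS}^2.$$
The Efron–Stein inequality [BLM, §3.1] bounds a variance by the sum of the mean square changes caused by omitting each independent variable. Apply it conditionally on $T$ and use (4):
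$$\mathbb E\|T^*R_jT-r_jI\|_{HS}^2\le j\,m^4x^{-4}/N'\le m^{-8}.$$
Call $j$ *bad* if $\|T_{j+1}^*R_jT_{j+1}-r_jI\|>r_j/m$. This has probability at most $m^{-6}$.

*Step 3: the regularized determinant.* Write $\Gamma=\Gamma_{k'}$. Taking Schur complements,
$$\det(x+\Gamma)=\prod_{j<k'}\det\big(x(I+T_{j+1}^*R_jT_{j+1})\big).$$
Each factor is at least $x^m$. If $j$ is not bad, it is at least $\big((1-jm/N)(1-1/m)\big)^m$. With probability at least $3/4$ there are at most $4m^{-6}k'$ bad indices. Since $\int_0^1\log(1-u)\,du=-1$, in that event
$$\det(x+\Gamma)\ge e^{-(1+o(1))N}.\tag{5}$$

The last diagonal block of $x(x+\Gamma)^{-1}$ is $(I+T_{k'}^*R_{k'-1}T_{k'})^{-1}$. By symmetry among the points,
$$\mathbb E\operatorname{tr}x(x+\Gamma)^{-1}\le N(2/r_{k'-1}+m^{-6})\le5m^{-6}N.$$
So with probability at least $1/2$, both (5) and the bound $\operatorname{tr}x(x+\Gamma)^{-1}\le q/2$ hold.

*Step 4: removing the spare points.* Assume both bounds hold. Expand
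$$\det(x+\Gamma)=\sum_Ix^{|I|}\det\Gamma^I,$$
where $\Gamma^I$ omits the rows and columns in $I$. The terms are nonnegative, and the mean of $|I|$ with these weights is $\operatorname{tr}x(x+\Gamma)^{-1}\le q/2$. The terms with $|I|\le q$ therefore contribute at least half of the sum. One of them satisfies
$$\det\Gamma^I\ge\frac{\det(x+\Gamma)}{2(1+x)^N}.$$
Omitting further vectors cannot decrease a Gram determinant of unit vectors. Hence some $k$ of the $k'$ points have Gram determinant at least $e^{-(1+o(1))N}$. There are at most $2^{k'}=e^{o(N)}$ such subsets, all identically distributed. The lemma follows. ∎

*Proof of Theorem 2 i).* Apply Proposition 8 with $J=\lfloor d/\sqrt\kappa\rfloor$. Put the $N-sm$ fixed simple points in $V_0$, and take $b_1$ between $D_0/m^3$ and $D_0/m^3+n$.

The number of simple points in each layer is then at least $D_j/n^4$. By (3) it is $O(D_j/\kappa)$, so the binomial coefficient in Proposition 9 is $e^{o(D_j)}$. Proposition 9 and Lemma 10, applied to each layer, give
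$$\log\nu\ge\sum_{j=0}^Ja_j\log\frac{(d-j)^{n-1}}{a_j}-(1+o(1))N.$$
Since $a_j\le D_0=Nn/(n+d)$ and $d-j\ge d(1-\kappa^{-1/2})$, each logarithm is at least $\log(d^n/s)-o(n)$.

The last block is small:
$$N_{n,d_*}/N\le(1+n/d)^{-J-1}\le2^{-\sqrt\kappa}.$$
Also $\sum b_j\le N/m^3+n(J+2)$. Hence $\sum a_j=s-o(s/\log\kappa)$. Finally $\log(d^n/s)=O(n\log\kappa)$ and $\log B=s\log(d^n/s)+O(s)$. Together these give $\log\nu\ge\log B-(1+o(1))N$. ∎

## 4. A fixed number of variables

In this section $n\ge2$ is fixed and $d\to\infty$. We take $J=d-\lfloor\sqrt d\rfloor$, put the fixed simple points in $V_0$, and use the standard solution with $b_1<n$.

**Proposition 11.** *$\liminf\nu(n,d)^{1/s}\ge2^{1/30}$.*

*Proof.* Call $V_j$ a *source* if $j\equiv2\pmod3$ and $j<J$. For each source put $q_j=\lfloor D_j/10n^2\rfloor$, and make the changes
$$a_{j-1}\mapsto a_{j-1}-q_j,\qquad a_j\mapsto a_j-nq_j,\qquad b_j\mapsto b_j+nq_j,\qquad b_{j+1}\mapsto b_{j+1}+q_j.$$
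These preserve (1) and (2). By Proposition 8 all the numbers remain nonnegative, and now $a_j,b_j\ge nq_j$ for every source.

In Construction 7, keep free the points ascending or descending from a source, and those of class $*$. Freeze every other point in the block from which it ascends or descends.

The equations of a source now involve only its own $a_j+b_j$ free points and fixed simple points. By Theorem 4 they have a nondegenerate solution. These equations do not record which points descend, so we may choose any $b_j$ of them.

For each such choice the other layers are invertible linear systems, again by Theorem 4. The last block is solvable by Proposition 8. Different choices give different solutions of the same limit system. Hence
$$\nu\ge\prod_{\text{sources}}\binom{a_j+b_j}{b_j}\ge2^{\sum nq_j},$$
and $\sum nq_j=(1-o(1))N/30n$. ∎

**Lemma 12.** *Fix $n\ge4$ and let $d'\to\infty$. If $t=(1+o(1))N_{n-1,d'}/(n+1)$ and $f<n$, then*
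$$\mu_{n-1,d'}(t,f)\ge\big((n-2)!\big)^{(1-o(1))t}.$$

*Proof.* Put $r=n-2$. Expand forms in $r$ of the $n$ variables, with binary forms as coefficients. The layer with exponent $\beta\in\mathbb N^r$ has dimension $\ell_\beta=d'-|\beta|+1$. Repeat Construction 7 with the weights
$$\gamma_\beta=-\sum_i\beta_i^2-\sum_{i<j}(\beta_i-\beta_j)^2.$$
They induce the triangulation of $\mathbb R^r$ by the unimodular simplices
$$\beta,\quad\beta+e_{\pi(1)},\quad\beta+e_{\pi(1)}+e_{\pi(2)},\quad\dots,\quad\beta+e_1+\dots+e_r,\qquad\pi\in S_r.$$
A point of class $(\beta,\pi)$ contributes in the limit to these $r+1$ layers. The contributions are evaluations at one point of $\mathbb P^1$, with independent nonzero coefficients. We regard it as a free point in layer $\beta$ and as a simple point in the other $r$ layers.

Choose multiples $t_\beta$ of $r!$ with $t_\beta\le\ell_\beta/(n+\frac12)$. Take $t_\beta=0$ when $\ell_\beta$ is below a large constant. The hypothesis on $t$ lets us arrange $0\le t-\sum t_\beta<r!$. Give $t_\beta/r!$ points to each class $(\beta,\pi)$.

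Give the remaining free points and the fixed double points any class with $\beta=0$. For the latter, the limit conditions are a double point in layer $0$ and simple points in the other $r$ layers.

The number of conditions so placed in layer $\beta$ is
$$2t_\beta+\sum_{\emptyset\ne I\subset\{1,\dots,r\}}\binom r{|I|}^{-1}t_{\beta-e_I}+O(1),$$
where $e_I=\sum_{i\in I}e_i$. It is zero or at most $n(\ell_\beta+r)/(n+\frac12)+O(1)$, and hence at most $\ell_\beta$. Fill each layer with fixed simple points.

Solve the layers in order of increasing $|\beta|$. Each is a binary problem and has a nondegenerate solution. Once its $t_\beta$ points are found, we may distribute them equally among the $r!$ permutations in any way. This produces at least
$$\prod_\beta\frac{t_\beta!}{\big((t_\beta/r!)!\big)^{r!}}=(r!)^{\,t-O(d'^{\,r}\log d')}$$
solutions. Since $t$ has order $d'^{\,r+1}$, the lemma follows. ∎

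*Proof of Theorem 2 ii).* By Proposition 11 we may assume $n\ge4$. Equation (1) gives, uniformly for $1\le j\le J$,
$$\frac{a_j}{D_j}=\frac1n\Big(1-\frac{a_{j-1}}{D_{j-1}}\Big)+o(1).$$
So $a_j=(1+o(1))D_j/(n+1)$ for $\sqrt d\le j\le J$. These layers contain $(1-o(1))s$ free points. Apply Lemma 12 to them and use Proposition 8. ∎

## 5. Cubics and proof of Theorem 1

Layers of degree two are defective, so cubics need a different splitting. Brambilla and Ottaviani [BO] restrict to a subspace of codimension three. We use codimension two.

Let $E=\mathbb C^m$, let $Y\subset E$ have codimension two, and put $Z=E/Y$. We view cubics as symmetric trilinear forms. Those vanishing on $Y$ form a space $\mathcal I$ of dimension $m^2$. For $H\in\mathcal I$ and $y,w\in Y$, put
$$A(y,w)=H(y,w,\cdot)\in Z^*,\qquad A(y)=A(y,y).$$

**Construction 13.** Write $t=t_1+b+t_2$. Give $t_1+b$ points the form $y+\tau z$, and multiply the coefficients of the other $t_2$ points by $\tau$. Divide the equations from $\mathcal I$ by $\tau$, and let $\tau\to0$. A point $y+\tau z$ contributes $y^3$ to the cubic problem on $Y$, and $3A(y)(z)$ to the equations from $\mathcal I$.

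Freeze $b$ of these points by making $z$ large. Send $g'$ of the fixed simple points to the equations from $\mathcal I$, and specialize the others into $Y$.

The limit system is triangular. Its *trace* is a cubic problem in $m-2$ variables, with $t_1$ free points and $b$ additional simple points. Its *residual* has $t_2$ free points, and its equations come from the subspace of $\mathcal I$ defined by:

- $t_1$ *pair conditions* $A(y)=0$, at general points $y\in Y$;
- $b$ *tangent conditions* $A(y)=0$, $A(y,Y)(z)=0$, at general $(y,z)$;
- $g'$ simple points.

The residual is square when
$$m^2=2t_1+(m-1)b+g'+mt_2.\tag{6}$$
The number of solutions is at least the product of the numbers for the trace and the residual.

We shall use two observations. Let $p_1,\dots,p_{t_2}$ be general, with $3\le t_2\le m$, and let $E'$ be their span. Put $P=\langle p_1,p_2,p_3\rangle$ and $P\cap Y=\langle y_0\rangle$. For $i\ge4$ write $p_i=y_i+z_i$, with $y_i\in Y$ and $z_i\in P$.

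**(a)** *If $H\in\mathcal I$ is singular at all the $p_i$, then $H|_{E'}=0$.*

Indeed, $H|_{E'}$ is squarefree in the basis $p_i$. The span of any three of the $p_i$ meets $Y$ in a vector with three nonzero coordinates. Since $H$ vanishes there, every coefficient is zero.

**(b)** *If $H\in\mathcal I$ is singular at $p_1,p_2,p_3$, and $w\in Y$ satisfies $A(y_0,w)=0$, then $H(w,P,P)=0$. Consequently*
$$H(w,p_i,p_i)=2A(y_i,w)(z_i)\qquad(i\ge4).$$

Indeed, the quadric $H(w,\cdot,\cdot)$ on $P$ descends to $Z$, where it has three distinct zeros.

**Lemma 14.** *Let $a\ge3$ and $g'=0$. The residual has a nondegenerate solution in the following cases:*

| $m$ | $t_1$ | $b$ | $t_2$ |
|---|---|---|---|
| $3a+1$ | $a(3a+1)/2$ | $0$ | $2a+1$ |
| $3a+2$ | $3a(a+1)/2$ | $a$ | $a+2$ |

*Proof.* Equation (6) holds in both cases. Let $H$ be singular at the $p_i$ and satisfy the tangent conditions at $(y'_j,z'_j)$. We specialize the pair conditions so that they force $H=0$.

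Choose a complement $Y''$ in $Y$ to the span of $y_0$, the $y_i$ and the $y'_j$. It has dimension $a$. Put $Y_0=\langle y_0\rangle+Y''$. By (a), $A$ vanishes on the span of $y_0$ and the $y_i$. The tangent conditions give $A(y'_j,y'_k)=0$ for all $j,k$. Use $\binom{a+2}2-1$ pair conditions in $Y_0$ to make $A$ vanish on $Y_0$.

Take a loopless $(a+1)$-regular multigraph on the $b$ indices $j$. For each edge $jk$, put a pair condition at $y'_j+y'_k+w$, with $w\in Y_0$ general. It reads
$$A(y'_j,w)+A(y'_k,w)=0.$$
The two terms annihilate the independent vectors $z'_j,z'_k\in Z$ respectively, so both vanish. Hence $A(y'_j,Y_0)=0$. Now (b) and the tangent conditions give $A(y_i,y'_j)=0$.

Similarly, take a loopless $a$-regular multigraph on the indices $i\ge4$, with general vectors $w\in Y''$ on its edges. By (b), the same argument gives $A(y_i,Y'')=0$.

Thus $A=0$, and (a) and (b) give $H=0$. Both multigraphs exist, since their degree sums are even. The number of pair conditions used is
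$$\binom{a+2}2-1+\frac{b(a+1)}2+\frac{(t_2-3)a}2=t_1.\qquad∎$$

**Lemma 15.** *There is $c>0$ with the following property. Let $m$ be large, and assume (6) with*
$$b=0,\qquad 3m/5\le t_2\le4m/5,\qquad m/4\le g'\le2m.$$
*Then the residual has at least $2^{cm^2}$ nondegenerate solutions. This remains true if the simple points are general in a hyperplane not containing $Y$.*

*Proof.* Put $\rho=\lfloor m/100\rfloor$, $u=t_2-3$ and $a=m-t_2$. Freeze $p_1,p_2,p_3$. Write $E=E'\oplus Y''$, with
$$Y''=Y_1\oplus Y_2\oplus Y_3\subset Y,\qquad\dim Y_1=\dim Y_2=\rho.$$
The other $u$ free points are $x_i+c_i$, with $x_i\in E'$ and $c_i\in Y''$. Let $\xi_{ik}$ and $\eta_{il}$ be the coordinates of $c_i$ in fixed bases of $Y_1$ and $Y_2$.

*Step 1: choice of unknowns.* We use pipe configurations similar to those of [BB]. Let $\rho$ pipes enter the grid $\{1,\dots,\rho\}^2$ from the left and $\rho$ from below, all moving right or up. At each node the two arriving pipes either cross or turn. There are $2^{\rho^2}$ configurations, and each node lies on exactly two pipes. We can therefore fix a family of at least $2^{\rho^2}/(2\rho)!$ configurations in which the exit of every pipe is the same.

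Label the pipes by distinct indices $i\ge4$. Suppose pipe $i$ runs from the node $(k_i,l_i)$ to the node $(k_i',l_i')$. Call the coordinates
$$\xi_{ik}\quad(k_i<k\le k_i'),\qquad\eta_{il}\quad(l_i\le l\le l_i')$$
*active*. Their number equals the number of nodes on the pipe, so there are $2\rho^2$ active coordinates in all. All other coordinates of the $c_i$ are *inactive*.

*Step 2: specialization.* Grade cubics by their degree in the coordinates of $Y''$. Use pair conditions in $Y_1+Y_3$ and $Y_2+Y_3$ to make $A$ vanish on both subspaces.

Let $w$ lie in one of these subspaces and let $y\in E'\cap Y$. Rescaling $Y''$ degenerates a pair condition at $y+w$ to $A(y,w)=0$. Likewise, a simple point tending to $y+w$ in a direction $z$ gives $A(y,w)(z)=0$. In this way impose the following.

- $A(y_0,Y'')=0$.
- $A(y_i,w)=0$ whenever $w$ is the basis vector of an active coordinate of $c_i$.
- For each basis vector $w$ of $Y_1$ or $Y_2$, match in pairs the indices $i$ for which that coordinate is inactive. Impose $A(y_i+y_j,w)=0$ for each pair. For an unmatched index impose $A(y_i,w)(z)=0$, with $z$ general.
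- For $Y_3$, take a loopless multigraph on the $u$ indices with all degrees $\dim Y_3$, except possibly one degree smaller by one. Impose $A(y_i+y_j,w)=0$ on each edge, with $w\in Y_3$ general. At the exceptional index impose $A(y_i,w)(z)=0$, with $w\in Y_3$ and $z$ general.

The resulting space is graded, say $U_0\oplus U_1\oplus U_2$. By (a), $\dim U_0=ut_2$. The space $U_2$ consists of the bilinear maps $Y_1\times Y_2\to Z^*$, so it has dimension $2\rho^2$.

Before these conditions, the part of degree one has dimension $(2u+2)a$. Counting conditions gives $\dim U_1\ge ua-2\rho^2$, which is the number of inactive coordinates. By (b), at $x_i=p_i$ the equations from $U_1$ are the linear forms
$$6\sum_iA(y_i,c_i)(z_i).$$
They do not involve the active coordinates. If such a form vanishes identically, the argument of Lemma 14 gives $A(y_i,Y'')=0$ for all $i$, so the corresponding cubic is zero. Hence $\dim U_1=ua-2\rho^2$, and these equations determine exactly the inactive coordinates.

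All the conditions are therefore independent, and the total dimension is $um$. By (6), we have used $2t_1+g'$ scalar conditions. At most $2\rho+1\le g'$ of them came from simple points. The remaining simple points are even in number, and any two can be specialized to a pair condition.

All the simple points can be kept in a hyperplane containing $E'+Y_1+Y_2$ and the exceptional vector of $Y_3$. Indeed, more than $m$ of the pair conditions above lie in that hyperplane.

*Step 3: the solutions.* By (a), we can choose the right-hand sides so that $x_i=p_i$ is a nondegenerate solution of the equations from $U_0$. We can also arrange that the equations from $U_1$ give $\xi_{ik_i}=1$ for each pipe, and zero for every other inactive coordinate. The equations from $U_2$ may then be taken to be
$$\sum_i\xi_{ik}\eta_{il}\,z_i=\tau^{kl}f_{kl}\quad\text{in }Z,\qquad1\le k,l\le\rho,\tag{7}$$
with $f_{kl}$ general.

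Fix a configuration in our family. For each pipe there are unique exponents $\alpha_{ik},\beta_{il}$ with $\alpha_{ik_i}=0$ and $\alpha_{ik}+\beta_{il}=kl$ along the pipe. At every other node of the rectangle spanned by the pipe, $\alpha_{ik}+\beta_{il}>kl$. This is because the mixed second difference of $kl$ is $1$.

Rescale $\xi_{ik}$ and $\eta_{il}$ by these powers of $\tau$, and let $\tau\to0$. Equation (7) at a node retains only the two pipes through it. It determines their two products $\xi_{ik}\eta_{il}$, and both are nonzero. Following each pipe then determines all its variables, with invertible Jacobian.

Different configurations have different exponents. So (7) has at least $2^{\rho^2}/(2\rho)!$ nondegenerate solutions for small $\tau\ne0$. ∎

**Proposition 16.** *For each $d\ge3$ there is $c_d>0$ such that $\nu(n,d)\ge2^{c_dN}$ for all large $n$.*

*Proof.* First let $d=3$. Apply Construction 13 repeatedly, with the largest possible number of free points in each trace.

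For $m=3a+1$ and $m=3a+2$ the numerical data are those of Lemma 14. In the second case the trace acquires $a$ simple points. For $m=3a$ we start with $a$ simple points, and the data are
$$t_1=a(3a-1)/2,\qquad b=0,\qquad t_2=2a,\qquad g'=a.$$
Here Lemma 15 applies. So every third step contributes a factor $2^{cm^2}$, and the other steps contribute at least $1$. Stop when $m$ has been halved, and apply Theorem 4 to the last trace. The product is at least $2^{c_3N}$.

We need a variant. Fix $\delta>0$, and consider a cubic problem whose simple points are general in a hyperplane. Suppose their number lies between $\delta N_{n,3}$ and $0.26N_{n,3}$.

Perform $\lfloor m/200\rfloor$ steps of Construction 13 with $b=0$. At each step choose $t_2$ so that $m/4\le g'<5m/4$. The number of free points stays between $0.11m^2$ and $0.17m^2$, where $m$ is the current number of variables. By (6), Lemma 15 applies at every step. Only $O(m^2)$ simple points are used in all.

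The last trace is nondegenerate. Its double points are independent by Theorem 4, and they are too many for a quadric to be singular at them. This problem therefore also has at least $2^{cm^3}$ solutions.

For $d\ge4$ we prove a stronger assertion by induction on $d$:

*For every $\delta>0$ there is $c>0$ such that $\mu_{n,d}(t,0)\ge2^{cN}$ whenever $n$ is large and $\delta N\le tm\le N$.*

Apply Proposition 8 with $J=0$ if $d=4$, and $J=1$ otherwise. Let $g$ be the number of simple points.

- If $n$ is not prime to $d$, take $g_0=g$ and $b_1<n$.
- If $n$ is prime to $d$, then $n$ divides $D_0=\frac nd\binom{n+d-1}{d-1}$. Take $g_0=n\lfloor g/n\rfloor$ and $b_1=0$, and send the remaining simple points to the next block.

Repeat this with the problem in $V_0$, for $\lfloor\delta'n\rfloor$ steps. Each step adds fewer than $n$ simple points to that problem. If $\delta'$ is small in terms of $d$ and $\delta$, then $na_0\ge\delta D_0/3$ throughout.

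Every factor in Proposition 8 is at least $1$. Consider a step at which the current $n$ is prime to $d$; such steps form a positive proportion of all steps.

If $d=4$, then
$$\delta N_{n,3}/12\le a_0\le D_0/n=N_{n,3}/4.$$
After specializing its other simple points to $\Pi$, the last block is the cubic variant above.

If $d\ge5$, then $na_1\ge D_1/5$ and $b_1=0$, so the induction hypothesis applies to $V_1$.

In both cases the step contributes at least $2^{c'n^{d-1}}$, for some $c'>0$. Multiplying these factors proves the assertion. ∎

*Proof of Theorem 1.* The upper bound is Lemma 6. By that lemma and Theorem 2 i),
$$\nu^{1/N}\ge(1-o(1))\,\kappa/2e^2\qquad\text{as }\kappa\to\infty.$$
This proves the lower bound for $\kappa\ge\kappa_0$, for some absolute constant $\kappa_0$.

For $n<\kappa_0$ and large $d$, use Proposition 11. For $d<\kappa_0$ and large $n$, use Proposition 16. In both ranges $\nu^{1/N}$ is bounded away from $1$ and $\kappa$ is bounded. Only finitely many pairs remain.

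If a remaining pair is perfect and is not one of the five listed in the theorem, then $\nu\ge2$ by Theorem 4 and [GM, Theorem 1]. Decreasing $c$ accounts for these pairs. ∎
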